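\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title{Transmutations on convex domains and\\ the Delsarte--Lions equivalence problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L$ be a monic ordinary differential operator of order $n$ with coefficients holomorphic in a convex domain $G\subset\mathbb{C}$. When is $L$ conjugate to $d^n/dz^n$ by an automorphism of the space $H(G)$ of holomorphic functions? For the plane and for discs the classical answer is: always.

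We answer the question for every convex domain. Let $d$ be the number of $n$-th roots of unity $\theta$ for which $\theta G$ is a translate of $G$. A transmutation exists if and only if $L=M^{n/d}$ for a monic differential operator $M$ of order $d$. In particular, the Delsarte--Lions theorem holds on $G$ exactly when $G$ is invariant under a rotation through $2\pi/n$. If $G$ is bounded and $d=1$, every continuous operator intertwining two monic operators of order $n$ is a Darboux transformation of finite or infinite order, and every invertible one is a multiplication. Thus on a bounded convex domain either all Schr\"odinger operators are equivalent or no two of them are, according to whether or not the domain is centrally symmetric.
\end{abstract}

\section{Introduction}

A transmutation operator reduces a differential operator with variable coefficients to a simpler one, usually to a power of $D=d/dz$ (see \cite{Fage}, \cite{Marchenko} and the survey \cite{Sitnik}). Kravchenko and Torba \cite{KT} determined how the transmutation for a Schr\"odinger operator changes under a Darboux transformation and obtained chains of explicit kernels. Their operators have the form
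\begin{equation}
Tf(x)=f(x)+\int_{-x}^{x}K(x,t)f(t)\,dt \label{Volterra}
\end{equation}
and act on a symmetric segment. The Darboux transformation itself also intertwines two Schr\"odinger operators. It is local and needs no symmetry, but it is not invertible. One may ask whether symmetry is a peculiarity of the construction \eqref{Volterra} or is needed by every transmutation.

For operators of arbitrary order $n$ the natural setting is the complex domain, since for $n\geq3$ Volterra transformation operators on a real interval may fail to exist when the coefficients are not analytic \cite{Matsaev}, \cite{Malamud}. Delsarte and Lions \cite{DL} proved that all monic operators of order $n$ with entire coefficients are equivalent on the space of entire functions. The same is true on a disc; see \cite{Fishman}, \cite{Viner} and the book of Fage and Nagnibida \cite{Fage}, which is devoted to this equivalence problem. The classical construction works on any convex domain invariant under a rotation through $2\pi/n$. To our knowledge, the problem has not been decided for domains lacking this symmetry, even when $n=2$. The closest earlier results concern constant coefficients. They describe the operators commuting with $D$ on a bounded simply connected domain \cite{BK} and the isomorphisms commuting with $D^n$ on a disc \cite{Nagnibida}.

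In the present paper we find all operators equivalent to $D^n$ on an arbitrary convex domain $G$, bounded or not. They are the $(n/d)$-th powers of operators of order $d$, where $d$ counts the rotational symmetries of $G$ through multiples of $2\pi/n$ (Theorem \ref{ThMain}). Nothing is assumed about the form of the transmutation. Hence the classical symmetry condition is necessary for the Delsarte--Lions theorem (Corollary \ref{CorDL}). For bounded domains we treat arbitrary pairs of operators. If $d=1$, all intertwining operators are Darboux transformations, possibly of infinite order (Theorem \ref{ThDarboux}), and all transmutations are multiplications. For any $d$, the equivalence class of an operator determines its domain up to a rigid motion (Theorem \ref{ThRigid}).

The proofs follow the smallest convex set $S_z$ on which a function $f$ has to be known in order to compute the Cauchy data of $Tf$ at $z$. In each direction, the support function of $S_z$ turns out to be a maximum of affine functions of $z$ with $n$ prescribed gradients of unit length. Since $S_z$ cannot leave $G$, it collapses to a point when $z$ is the center of a bounded domain. The singularities of $T$ then travel from that point along rotations, and each rotation that occurs must preserve $G$.

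Section \ref{SectPrelim} recalls the classical theorem and develops these tools. Section \ref{SectBounded} deals with pairs of operators on bounded domains. In Section \ref{SectMain} we solve the problem of equivalence to $D^n$ and give examples. Section \ref{SectConcl} lists what remains open.

\section{Transmutation operators and their carriers\label{SectPrelim}}

\subsection{Transmutation operators}

Throughout, $n\geq2$, $\omega=e^{2\pi i/n}$, and $G,G_1,G_2$ are convex domains in $\mathbb{C}$. A \emph{body} is a compact convex set with nonempty interior. The space $H(G)$ has the topology of locally uniform convergence. We denote by $\mathcal{D}_n(G)$ the set of operators
\[
L=D^n+p_{n-1}D^{n-1}+\dots+p_0,\qquad p_k\in H(G).
\]
We call $L$ \emph{reduced} if $p_{n-1}=0$. With $g=\exp(-\frac1n\int p_{n-1})$, the operator $g^{-1}Lg$ is reduced.

\begin{definition}
Let $L_k\in\mathcal{D}_n(G_k)$, $k=1,2$. An intertwining operator from $L_1$ to $L_2$ is a continuous linear map $T:H(G_1)\to H(G_2)$ with $TL_1=L_2T$. If $T$ is bijective, it is called a transmutation, and $L_1$, $L_2$ are called equivalent.
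\end{definition}

The inverse of a transmutation is continuous by the open mapping theorem.

\begin{definition}
$Z(G)$ is the group of those $n$-th roots of unity $\theta$ for which $\theta G$ is a translate of $G$. Its order is denoted by $d(G)$.
\end{definition}

Thus $d=d(G)$ divides $n$, and $Z(G)$ is the group of $d$-th roots of unity. After a translation, $0\in G$ and $\theta G=G$ for all $\theta\in Z(G)$. Indeed, the center of a nontrivial rotation of finite order preserving $G$ is the mean of an orbit and therefore lies in $G$.

The next theorem is the classical positive result (cf.\ \cite{DL}, \cite{Fishman}, \cite{Fage}). We include a proof in the form we need.

\begin{theorem}\label{ThClassical}
If $\omega G=G$, then any two operators $L_1,L_2\in\mathcal{D}_n(G)$ are equivalent.
\end{theorem}

\begin{proof}
The open convex set $W=\{(z,w):w+\omega^jz\in G\text{ for all }j\}$ contains $G\times\{0\}$ and $\{0\}\times G$. It lies in $G\times G$, because $w$ is the mean of the points $w+\omega^jz$ and $z$ is the mean of the points $\omega^{-j}(w+\omega^jz)$.

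For $f\in H(G)$ and $0\leq k<n$, let $U_k$ be the Cauchy--Kovalevskaya solution near $(0,0)$ of
\[
L_{2,z}U_k=L_{1,w}U_k,\qquad \partial_z^lU_k(0,w)=\delta_{kl}f(w),\quad0\leq l<n.
\]
Form a vector $V$ from the derivatives of $U_k$ of order at most $n-2$ and the $n$ functions $\prod_{i\neq j}(\partial_z-\omega^i\partial_w)U_k$, which span the derivatives of order $n-1$. Then $(\partial_z-\theta_p\partial_w)V_p=(bV)_p$, where each $\theta_p$ is zero or a power of $\omega$ and the matrix $b$ is holomorphic in $G\times G$. Equivalently,
\[
V_p(z,w)=V_p(0,w+\theta_pz)+z\int_0^1(bV)_p\bigl(tz,w+(1-t)\theta_pz\bigr)\,dt .
\]
The segments of integration stay in $W$. On the analogous set built from an invariant convex domain $G'\Subset G$, the $m$-th term of the Picard series is at most $C(C|z|)^m/m!$. Hence $U_k$ extends holomorphically to $W$.

Put $Tf(z)=\sum_k\partial_w^kU_k(z,0)$. Then $Tf\in H(G)$ and
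\[
(D^lL_2^mTf)(0)=(D^lL_1^mf)(0),\qquad0\leq l<n,\quad m\geq0 .
\]
These relations determine the Taylor series of $Tf$. Consequently $T$ has a closed graph, $TL_1=L_2T$, and interchanging $L_1$ and $L_2$ gives the inverse of $T$.
\end{proof}

\subsection{Asymptotic solutions}

We need a version of Birkhoff's asymptotics \cite{Birkhoff} that is uniform on a body and in the argument of the parameter.

\begin{proposition}\label{PrBirkhoff}
Let $L\in\mathcal{D}_n(G)$ be reduced and let $K\subset G$ be a body. For all complex $\rho$ of large modulus, the equation $Lu=\rho^nu$ has a solution $u(\cdot,\rho)\in H(G)$ such that
\begin{equation}
u^{(k)}(z,\rho)=\rho^ke^{\rho z}\bigl(1+O(1/\rho)\bigr),\qquad0\leq k<n, \label{adapted}
\end{equation}
uniformly in $z\in K$. Suppose in addition that $K$ is a polygon, $|\sigma|=1$, and none of the functions $\re\sigma(\omega^j-1)z$, $0<j<n$, is constant on a side of $K$. Then $u$ can be chosen holomorphic in $\rho$ in a sector around the direction $\sigma$.
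\end{proposition}

\begin{proof}
Let $[f]$ be the vector with components $[f]_j=\frac1n\sum_{k=0}^{n-1}(\omega^j\rho)^{-k}f^{(k)}$, so that $f^{(k)}=\sum_j(\omega^j\rho)^k[f]_j$. The equation $Lf=\rho^nf$ is equivalent to
\[
[f]'=(\rho\Omega+B)[f],\qquad\Omega=\diag(1,\omega,\dots,\omega^{n-1}),
\]
where $B=O(1/\rho)$ on $K$ because $L$ is reduced. Let $z_j$ maximize $\re\rho(\omega^j-1)z$ on $K$; for $j=0$ take any fixed point of $K$. We seek $[u]=e^{\rho z}E$ from the system
\[
E_j(z)=\delta_{j0}+\int_{z_j}^ze^{\rho(\omega^j-1)(z-s)}(BE)_j(s)\,ds ,
\]
with integration along segments. On these segments the exponential has modulus at most one. So the integral operator has norm $O(1/\rho)$ on the functions continuous on $K$ and holomorphic inside, which gives \eqref{adapted}. Being a solution of a linear equation, $u$ extends to $G$. Under the additional hypothesis the points $z_j$ are independent of $\rho$ in a sector, and the Neumann series is holomorphic there.
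\end{proof}

A family of solutions satisfying \eqref{adapted} will be called \emph{adapted to $K$}. We write $u_j=u(\cdot,\omega^j\rho)$, with indices modulo $n$. For large $|\rho|$ these functions form a basis of $\ker(L-\rho^n)$, and for $s\in\mathbb{C}^n$
\begin{equation}
\Bigl[\sum\nolimits_js_ju_j\Bigr](z)=\bigl(I+O(1/\rho)\bigr)e^{\rho\Omega z}s,\qquad z\in K. \label{basis}
\end{equation}

\subsection{Carriers of analytic functionals}

For a scalar or matrix function $\varphi$ defined for large $|\rho|$, and for $|\sigma|=1$, put
\[
\ind_\sigma\varphi=\limsup_{|\rho|\to\infty,\ \rho/|\rho|\to\sigma}\frac{\log|\varphi(\rho)|}{|\rho|}.
\]
This indicator is upper semicontinuous in $\sigma$. If it is less than $b$ for all $\sigma$, then $\varphi=O(e^{b|\rho|})$. The support function of a compact convex set $S$ is $h_S(\sigma)=\max_{w\in S}\re\sigma w$, and $h_\emptyset=-\infty$.

We use P\'olya's theorem \cite[Ch.~I]{Levin} in the following form. For every nonzero $\nu\in H(G)'$ there is a nonempty compact convex set $S\subset G$, the \emph{carrier} of $\nu$, with two properties. First, for every $\delta>0$ the functional $\nu$ is given by a finite complex measure supported in the $\delta$-neighborhood of $S$. Second,
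\begin{equation}
\limsup_{t\to+\infty}t^{-1}\log|\nu(e^{t\sigma w})|=h_S(\sigma),\qquad|\sigma|=1. \label{Polya}
\end{equation}
The zero functional has empty carrier. We show that the exponentials in \eqref{Polya} may be perturbed. Some argument is needed, because $\nu(e^{\rho w})$ can be much smaller than the obvious bound for the error.

\begin{proposition}\label{PrPolya}
Let the carrier $S$ of $\nu\in H(G)'$ lie in the interior of a body $K\subset G$. Let $u(\cdot,\rho)\in H(G)$ satisfy $u(w,\rho)=e^{\rho w}(1+\alpha(w,\rho))$, where $\alpha=O(1/\rho)$ uniformly on $K$. Then $\ind_\sigma\nu(u(\cdot,\rho))=h_S(\sigma)$ for all $\sigma$.
\end{proposition}

\begin{proof}
Let $\nu\neq0$. The inequality $\leq$ follows from the representation by measures. By upper semicontinuity it suffices to prove equality for the dense set of $\sigma$ for which $\re\sigma w$ has only one maximum point on $S$. After a rigid motion, $\sigma=1$ and this point is $0$. Suppose that $\ind_1\nu(u)<0$.

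Fix $r>0$ with $\{|w|\leq2r\}\subset K$. Choose $\eta,\delta_0>0$ so that the $\delta_0$-neighborhood of $S$ lies in $K$ and $\re w\leq-2\eta$ on its part where $|w|>r/2$. Next choose $\varepsilon\in(0,1/2)$ and $c\in(0,\eta)$ so that $\varepsilon\max_K|w|\leq\eta$ and
\[
|\nu(u(\cdot,\zeta))|\leq e^{-c\rho}\qquad\text{for large }\rho>0\text{ and }|\zeta-\rho|\leq\varepsilon\rho .
\]
Finally, represent $\nu$ by a measure $\mu$ on the $\delta$-neighborhood of $S$, where $\delta\leq\delta_0$ and $2\delta\leq\varepsilon r\log2$. Let $\mu_1$ be the restriction of $\mu$ to $\{|w|\leq r/2\}$. For $\zeta$ as above, $\re\zeta w\leq-\eta\rho$ on the support of $\mu-\mu_1$. Therefore
\begin{equation}
\int u(w,\zeta)\,d\mu_1=O(e^{-c\rho}). \label{mu1}
\end{equation}

Put
\[
F(\zeta)=\int e^{\zeta w}d\mu_1,\qquad m_k=r^{-k}F^{(k)}(\rho),\qquad\Phi=\sup_{k\geq0}|m_k| .
\]
Since $|m_k|\leq C2^{-k}e^{\delta\rho}$, the number $\Phi$ is finite, and $|m_k|\leq Ce^{-\delta\rho}$ for $k>\varepsilon r\rho$.

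For the Banach algebra norm $\|\sum f_kw^k\|=\sum|f_k|r^k$ we have $|\int fe^{\rho w}d\mu_1|\leq\|f\|\Phi$. Also $\|e^{(\zeta-\rho)w}\|=e^{r|\zeta-\rho|}$, and $\|\alpha(\cdot,\zeta)\|\leq C/\rho$ by Cauchy's inequalities on the circle $|w|=2r$. Writing $e^{\zeta w}=u(w,\zeta)-e^{\rho w}e^{(\zeta-\rho)w}\alpha(w,\zeta)$ and using \eqref{mu1}, we get
\[
|F(\zeta)|\leq Ce^{-c\rho}+C\rho^{-1}e^{r|\zeta-\rho|}\Phi,\qquad|\zeta-\rho|\leq\varepsilon\rho .
\]
For $1\leq k\leq\varepsilon r\rho$, Cauchy's inequality on the circle $|\zeta-\rho|=k/r$ and Stirling's formula give
\[
|m_k|\leq\frac{k!}{k^k}\bigl(Ce^{-c\rho}+C\rho^{-1}e^k\Phi\bigr)\leq Ce^{-c\rho}+C'\rho^{-1/2}\Phi .
\]
The last bound holds for $k=0$ as well. Taking the supremum over all $k$ and absorbing the term with $\Phi$, we see that $\Phi$ decays exponentially as $\rho\to+\infty$. Hence so does $\nu(e^{\rho w})=m_0+O(e^{-\eta\rho})$. This contradicts \eqref{Polya}, since $h_S(1)=0$.
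\end{proof}

\begin{corollary}\label{CorDense}
For a reduced $L\in\mathcal{D}_n(G)$, the spaces $\ker(L-\lambda)$, $\lambda\in\mathbb{C}$, span a dense subspace of $H(G)$.
\end{corollary}

Indeed, a functional vanishing on all of them has empty carrier by Propositions \ref{PrBirkhoff} and \ref{PrPolya}.

\subsection{The matrix of an intertwining operator}

Let $T$ be an intertwining operator from $L_1$ to $L_2$, both reduced. For $z\in G_2$ let $S_z\subset G_1$ be the convex hull of the carriers of the functionals
\[
f\mapsto(Tf)^{(k)}(z),\qquad0\leq k<n,
\]
and let $h(z,\sigma)$ be its support function.

Take bodies $K_1\subset G_1$ and $K_2\subset G_2$, a family $u$ for $L_1$ adapted to $K_1$, and a family $v$ for $L_2$ adapted to $K_2$. The \emph{matrix} $C(\rho)$ of $T$ is defined by
\[
Tu_j=\sum\nolimits_iC_{ij}(\rho)v_i .
\]
With $c_i=C_{i0}$ we have $C_{ij}(\rho)=c_{i-j}(\omega^j\rho)$. Put $\gamma_i(\sigma)=\ind_\sigma c_i$. The functions $\gamma_i$ depend on the choices just made, whereas $h$ does not.

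\begin{proposition}\label{PrMax}
If $z\in K_2$ and $S_z$ lies in the interior of $K_1$, then
\begin{equation}
h(z,\sigma)=\max_i\bigl(\gamma_i(\sigma)+\re\omega^i\sigma z\bigr),\qquad|\sigma|=1. \label{max}
\end{equation}
\end{proposition}

\begin{proof}
Both sides equal the indicator of the vector $[Tu_0](z)$: the left side by Proposition \ref{PrPolya}, and the right side by \eqref{basis}.
\end{proof}

We call the pair $(K_1,K_2)$ \emph{admissible} if $S_z$ lies in the interior of $K_1$ for all $z\in K_2$. Since $T$ is continuous, every body $K_2\subset G_2$ belongs to an admissible pair. By \eqref{max}, if one set $S_z$ is empty then all of them are. So for $T\neq0$ the function $h$ is finite. It is convex and $1$-Lipschitz in $z$.

Let $f_k(\cdot\,;z,\lambda)$, $0\leq k<n$, be the solutions of $L_1f=\lambda f$ with $f_k^{(l)}(z)=\delta_{kl}$, $0\leq l<n$. They depend holomorphically on $(z,\lambda)$. By \eqref{basis} they are $O(\exp(A|\lambda|^{1/n}))$ on each compact set, for a suitable $A$.

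\begin{proposition}\label{PrDet}
If $T$ is a transmutation, then $\det C(\rho)$ tends to a finite nonzero limit as $|\rho|\to\infty$.
\end{proposition}

\begin{proof}
$T$ maps $\ker(L_1-\lambda)$ bijectively onto $\ker(L_2-\lambda)$. Use the Cauchy data at points $z_1\in K_1$ and $z_2\in K_2$ as coordinates. The determinant of this map is a zero-free entire function of $\lambda$ of order at most $1/n<1$, hence a constant $\kappa\neq0$. The passage from Cauchy data to $[f]$ is the same for both operators, and $\det e^{\rho\Omega z}=1$. So \eqref{basis} gives $\det C=\kappa(1+O(1/\rho))$.
\end{proof}

The next criterion rests on a Liouville-type argument familiar from inverse spectral theory (cf.\ \cite{Leibenzon}).

\begin{proposition}\label{PrFinite}
Let $G_1=G_2$. Suppose that there are a disc in $K_1\cap K_2$, a number $m\geq0$ and unit numbers $\sigma_1,\sigma_2$ with $\sigma_1^n\neq\sigma_2^n$ such that, for every $z$ in the disc,
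\[
e^{\rho\Omega z}C(\rho)e^{-\rho\Omega z}=O(|\rho|^m)
\]
on the rays $\rho=t\sigma_1$ and $\rho=t\sigma_2$, $t\to+\infty$. Then $T$ is a differential operator of finite order with holomorphic coefficients.
\end{proposition}

\begin{proof}
The functions $a_k(z,\lambda)=\bigl(Tf_k(\cdot\,;z,\lambda)\bigr)(z)$ are holomorphic in $G_1\times\mathbb{C}$ and have order at most $1/2$ in $\lambda$. For $f\in\ker(L_1-\lambda)$ we have $Tf=\sum_ka_k(\cdot,\lambda)f^{(k)}$.

Let $z$ lie in the disc. By \eqref{basis} and the hypothesis, $a_k(z,\lambda)=O(|\lambda|^m)$ on two distinct rays. Both angles between them are less than $2\pi$. By the Phragm\'en--Lindel\"of and Liouville theorems, $a_k(z,\cdot)$ is a polynomial of degree at most $m$. Analytic continuation in $z$ gives $a_k=\sum_{l\leq m}a_{kl}(z)\lambda^l$ throughout $G_1$. Thus $T=\sum a_{kl}D^kL_1^l$ on all eigenfunctions of $L_1$, and Corollary \ref{CorDense} completes the proof.
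\end{proof}

\section{Intertwining operators on bounded domains\label{SectBounded}}

\subsection{The carrier at the center of the domain}

Let $G$ be bounded, and let $r$ be the largest radius of an open disc contained in $G$. The centers of the discs of radius $r$ in $G$ form a compact convex set $I$ without interior points. So $I$ is a segment, of length $2\ell\geq0$. Its midpoint is called the \emph{center} of $G$. Every rigid motion preserving $G$ fixes the center. For $G_k$ we write $r_k,I_k,\ell_k$.

\begin{theorem}\label{ThStructure}
Let $G_1,G_2$ be bounded with centers at $0$. Suppose that $r_1<r_2$, or that $r_1=r_2$ and $\ell_1\leq\ell_2$. Let $T\neq0$ be an intertwining operator from $L_1$ to $L_2$, both reduced. Then $r_1=r_2$ and $S_0=\{0\}$. Moreover, there is a nonempty set $J$ of indices such that:
\begin{enumerate}
\item $\omega^iG_2\subset G_1$ for $i\in J$;
\item for every admissible pair with $0$ in the interior of $K_2$, we have $\gamma_i\equiv0$ for $i\in J$ and $\max_\sigma\gamma_i(\sigma)<0$ for $i\notin J$.
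\end{enumerate}
\end{theorem}

\begin{proof}
Let $z\in I_2$ and $r<r_2$, and take for $K_2$ the closed disc of radius $r$ about $z$. Given $\sigma$, let $i$ realize the maximum in \eqref{max} at $z$. At the point $z'=z+r\,\overline{\omega^i\sigma}$ we get $h(z',\sigma)\geq h(z,\sigma)+r$. Since $S_{z'}\subset G_1$, it follows that
\[
h(z,\sigma)+r_2\leq\sup_{w\in G_1}\re\sigma w\qquad\text{for all }\sigma .
\]
So every point of the nonempty set $S_z$ is the center of a disc of radius $r_2$ in $G_1$. Hence $r_1=r_2$, $\ell_1\leq\ell_2$, and
\begin{equation}
S_z\subset I_1\qquad\text{for }z\in I_2. \label{SinI}
\end{equation}

If $\ell_1=0$, this gives $S_0=\{0\}$. Otherwise write $I_k=[-\ell_k\xi_k,\ell_k\xi_k]$ with $|\xi_k|=1$, and $S_0=[\alpha\xi_1,\beta\xi_1]$ with $\alpha\leq\beta$. Take $K_2\supset I_2$. For $\sigma$ with $\re\sigma\xi_1>0$, let $i$ realize the maximum in \eqref{max} at $z=0$. Applying \eqref{max} and \eqref{SinI} at the endpoints of $I_2$, we obtain
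\begin{equation}
\beta\re\sigma\xi_1+\ell_2|\re\omega^i\sigma\xi_2|\leq\ell_1\re\sigma\xi_1. \label{segment}
\end{equation}
Let $\re\sigma\xi_1\to0+$ along a convergent sequence of directions for which $i$ is constant. Then $\re\omega^i\sigma\xi_2\to0$, so $\omega^i\xi_2=\pm\xi_1$. Now \eqref{segment} yields $\beta\leq\ell_1-\ell_2\leq0$. Replacing $\xi_1$ by $-\xi_1$ gives $\alpha\geq0$. Thus $S_0=\{0\}$ in all cases.

Fix an admissible pair with $0$ in the interior of $K_2$. At $z=0$, formula \eqref{max} says that $\max_i\gamma_i\equiv0$. Hence, for $z\in K_2$, the set $S_z$ lies in the convex hull $P_z$ of the points $\omega^jz$. Let $z\in K_2\setminus\{0\}$, and let $\sigma$ belong to the open arc
\[
A_i(z)=\{\sigma:|\arg(\omega^i\sigma z)|<\pi/n\}.
\]
Then $\omega^iz$ is the only maximum point of $\re\sigma w$ on $P_z$, and therefore
\begin{equation}
\gamma_i(\sigma)=0\iff h(z,\sigma)=\re\omega^i\sigma z\iff\omega^iz\in S_z. \label{vertex}
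\end{equation}
The last condition does not involve $\sigma$, and the arcs $A_i(z)$ cover the circle as $z$ varies. So the zero set of $\gamma_i$ is both open and closed.

This leaves two possibilities. Either $\gamma_i\equiv0$ and $\omega^iz\in S_z$ for all $z\in K_2$, or $\gamma_i<0$ everywhere and $\omega^iz\notin S_z$ for all $z\in K_2\setminus\{0\}$. In the second case $\max\gamma_i<0$ by upper semicontinuity. The sets $S_z$ do not depend on the admissible pair, so neither does this alternative. Let $J$ be the set of indices of the first kind. It is nonempty, and $\omega^iz\in S_z\subset G_1$ for all $i\in J$ and $z\in G_2$.
\end{proof}

Let now $G_1=G_2=G$. Iterating the inclusion $\omega^iG\subset G$ shows that it is an equality. Hence, for some $c>0$ and every $\varepsilon>0$,
\begin{equation}
C(\rho)=O(e^{\varepsilon|\rho|}),\qquad C_{ij}(\rho)=O(e^{-c|\rho|})\quad\text{if }\omega^{i-j}\notin Z(G). \label{blocks}
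\end{equation}

\subsection{Darboux transformations and rigidity}

A Darboux transformation, in the wide sense, is a differential operator intertwining two differential operators. We admit infinite order, that is, operators
\begin{equation}
Tf=\sum_{m=0}^\infty\frac{b_m}{m!}f^{(m)},\qquad b_m\in H(G),\quad|b_m|^{1/m}\to0\text{ locally uniformly}. \label{infinite}
\end{equation}
By Cauchy's inequalities such an operator is continuous on $H(G)$ and acts on germs of holomorphic functions.

\begin{theorem}\label{ThDarboux}
Let $G$ be bounded, $d(G)=1$ and $L_1,L_2\in\mathcal{D}_n(G)$. Then every intertwining operator from $L_1$ to $L_2$ has the form \eqref{infinite}.
\end{theorem}

\begin{proof}
Let $T\neq0$, and let the center of $G$ be $0$. For reduced operators, Theorem \ref{ThStructure} gives $J=\{0\}$, and \eqref{max} shows that $S_z=\{z\}$ for small $|z|$. So for these $z$ the carrier of $f\mapsto Tf(z)$ lies in $\{z\}$. This property survives composition with multiplication operators, so it holds for arbitrary $L_1,L_2$.

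Put $b_m(z)=\bigl(T(\cdot-z)^m\bigr)(z)$. These functions are holomorphic in $G$. The subharmonic functions $m^{-1}\log|b_m|$ are locally uniformly bounded above, because $T$ is continuous. They tend to $-\infty$ at every point of a disc about $0$. By Hartogs' lemma they do so uniformly on a smaller disc, and by the two-constants theorem locally uniformly in $G$. Thus \eqref{infinite} defines a continuous operator. By Taylor's formula it agrees with $T$ on polynomials, which are dense.
\end{proof}

\begin{theorem}\label{ThRigid}
Let $G_1,G_2$ be bounded, and let $T$ be a transmutation from $L_1\in\mathcal{D}_n(G_1)$ to $L_2\in\mathcal{D}_n(G_2)$. Then $G_1=\theta G_2+a$, where $\theta^n=1$ and $a\in\mathbb{C}$. If $d(G_1)=1$, then
\[
Tf(z)=g(z)f(\theta z+a)
\]
for a nowhere vanishing $g\in H(G_2)$.
\end{theorem}

\begin{proof}
We may assume that the operators are reduced and that both centers are at $0$. Theorem \ref{ThStructure} applies to $T$ or to $T^{-1}$, say to $T$. It gives $r_1=r_2$ and $\theta G_2\subset G_1$ with $\theta^n=1$. Then $\theta I_2\subset I_1$, so $\ell_2\leq\ell_1$ and the theorem applies to $T^{-1}$ as well. The two convex domains therefore have the same area, and $\theta G_2=G_1$.

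A rotation by $\theta$ preserves the class of reduced operators. It remains to show that $T$ is a multiplication when $G_1=G_2=G$ and $d(G)=1$. Fix an admissible pair with $0$ in the interior of $K_2$. By \eqref{blocks}, the entries of $C$ off the diagonal are exponentially small. By Proposition \ref{PrDet}, the product $\prod_jc_0(\omega^j\rho)$ then has a nonzero limit. With the first estimate in \eqref{blocks} this gives
\begin{equation}
\log|c_0(\rho)|=o(|\rho|). \label{zerotype}
\end{equation}
We claim that in fact $\log|c_0(\rho)|=O(\log|\rho|)$.

For each direction, a suitably rotated small square centered at $0$ satisfies the additional hypothesis of Proposition \ref{PrBirkhoff}. So finitely many open sectors $\Sigma_\alpha$ cover a neighborhood of infinity, and in each of them there is a family $u^\alpha$ for $L_1$ that is holomorphic in $\rho$ and adapted to such a square $Q_\alpha\subset K_1$. Write $u^\alpha=\sum_js_ju_j$. By \eqref{basis},
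\[
s_j=e^{(1-\omega^j)\rho z}\bigl(\delta_{j0}+O(1/\rho)\bigr)\qquad\text{uniformly in }z\in Q_\alpha .
\]
Thus $s_0=1+O(1/\rho)$, and a suitable choice of $z$ shows that the other $s_j$ are exponentially small. By \eqref{blocks} and \eqref{zerotype}, the holomorphic function $F_\alpha(\rho)=(Tu^\alpha)(0)$ satisfies
\[
F_\alpha(\rho)=\sum_{i,j}v_i(0)C_{ij}s_j=c_0(\rho)\bigl(1+O(1/\rho)\bigr),\qquad\rho\in\Sigma_\alpha .
\]

Take a smooth partition of unity $\chi_\alpha(\arg\rho)$ subordinate to the sectors, and put $\varphi=\sum\chi_\alpha\log|F_\alpha|$ for large $|\rho|$. Then $\varphi=\log|c_0|+O(1/\rho)$. The functions $\log|F_\alpha/F_\beta|$ are harmonic and $O(|\rho|^{-1})$ in $\Sigma_\alpha\cap\Sigma_\beta$. Their gradients are therefore $O(|\rho|^{-2})$ on the common support of $\chi_\alpha$ and $\chi_\beta$. Writing $\varphi=\log|F_\beta|+\sum\chi_\alpha\log|F_\alpha/F_\beta|$ near the support of $\chi_\beta$, we find $\Delta\varphi=O(|\rho|^{-3})$.

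Extend $\varphi$ smoothly from a neighborhood of infinity to the plane. The logarithmic potential of $\Delta\varphi$ is $O(\log|\rho|)$. It differs from $\varphi$ by a function that is harmonic in $\mathbb{C}$ and is $o(|\rho|)$ by \eqref{zerotype}, hence by a constant. This proves the claim.

So the diagonal of $C$ grows at most polynomially, and the hypothesis of Proposition \ref{PrFinite} holds for small $|z|$. Therefore $T$ is a differential operator of finite order. The same is true of $T^{-1}$. Since orders add under composition, both have order zero.
\end{proof}

\begin{corollary}\label{CorPrime}
Let $G$ be bounded and let $n$ be prime. If $G$ is invariant under a rotation through $2\pi/n$, then all operators in $\mathcal{D}_n(G)$ are equivalent. Otherwise no two distinct reduced operators in $\mathcal{D}_n(G)$ are equivalent. In particular, if $G$ is not centrally symmetric, then $D^2-q_1$ and $D^2-q_2$ are equivalent only when $q_1=q_2$.
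\end{corollary}

\begin{proof}
Here $d(G)$ is $n$ or $1$. In the first case apply Theorem \ref{ThClassical}. In the second case Theorem \ref{ThRigid} gives $gL_1=L_2g$, and comparison of the coefficients of $D^{n-1}$ shows that $g$ is constant.
\end{proof}

\section{Operators equivalent to $D^n$\label{SectMain}}

\subsection{Carriers on unbounded domains}

An unbounded domain has no center in the above sense. Instead we use the behavior of $S_z$ at infinity. Let $G\neq\mathbb{C}$ be unbounded, with $0\in G$, and let
\[
\Gamma=\{\xi:G+t\xi\subset G\text{ for all }t\geq0\}
\]
be its recession cone. If $\Gamma$ is a line, then $G$ is a strip and $d(G)=\gcd(2,n)$. Otherwise $\Gamma$ is a closed sector of opening in $[0,\pi]$. No nontrivial rotation maps such a sector into itself, so in this case $d(G)=1$.

\begin{proposition}\label{PrInfinity}
Let $T\neq0$ intertwine two reduced operators in $\mathcal{D}_n(G)$. Let $\xi\in\Gamma$ and $|\xi|=|\sigma|=1$. Then, for large $t$, the convex function $t\mapsto h(t\xi,\sigma)$ is affine with slope $\re\theta\sigma\xi$ for some $\theta\in Z(G)$.
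\end{proposition}

\begin{proof}
By \eqref{max}, the function is convex and piecewise affine, with slopes among the numbers $\re\omega^i\sigma\xi$. So it is eventually affine, with one of these slopes $s(\xi,\sigma)$. Consequently the sets $t^{-1}S_{t\xi}$ converge to a compact convex set $S(\xi)$ with support function $s(\xi,\cdot)$. Since $S_{t\xi}\subset G$, we have $S(\xi)\subset\Gamma$.

On each arc of directions $\sigma$ where the $n$ numbers $\re\omega^i\sigma\xi$ are distinct, the continuous function $s(\xi,\cdot)$ coincides with one of them. Hence $\xi^{-1}S(\xi)$ is the convex hull of a set of $n$-th roots of unity. This hull depends continuously on $\xi$, because $h$ is Lipschitz in $z$. As it takes finitely many values, it is locally constant.

Let $\theta$ be one of these roots. If $\Gamma$ is a sector, its unit vectors form a connected set, so $\theta\Gamma\subset\Gamma$ and $\theta=1$. If $\Gamma$ is a line, then $\theta\xi\in\Gamma$ gives $\theta=\pm1$. In both cases $\theta\in Z(G)$.
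\end{proof}

\subsection{The criterion of equivalence}

\begin{theorem}\label{ThMain}
Let $G\subset\mathbb{C}$ be any convex domain and let $d=d(G)$. An operator $L\in\mathcal{D}_n(G)$ is equivalent to $D^n$ on $H(G)$ if and only if
\[
L=M^{n/d}
\]
for a monic differential operator $M$ of order $d$ with coefficients in $H(G)$.
\end{theorem}

\begin{proof}
Choose the origin in $G$ so that $\theta G=G$ for all $\theta\in Z(G)$; for bounded $G$ take the center.

Let $L=M^{n/d}$. If $d\geq2$, Theorem \ref{ThClassical} applied in order $d$ gives an automorphism $T$ with $TD^d=MT$. If $d=1$, multiplication by a nonzero solution of $Mg=0$ does the same. In both cases $TD^n=LT$.

Conversely, let $T$ be a transmutation from $D^n$ to $L$. We may assume that $L$ is reduced and that $d<n$, so that $G\neq\mathbb{C}$. Put
\[
M=TD^dT^{-1}.
\]
This is a continuous operator commuting with $L$, and $M^{n/d}=L$. It suffices to prove that $M$ is a differential operator of finite order. Its order is then $d$, and its leading coefficient is a constant $(n/d)$-th root of unity, by which we may divide.

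For $D^n$ we use the family $u=e^{\rho w}$, which is adapted to every body. For $L$ we use a family $v$ adapted to a body $K$. Let $C$ be the matrix of $T$. The matrix of $M$, with the family $v$ on both sides, is
\[
N=C\Lambda C^{-1},\qquad\Lambda=(\rho\Omega)^d .
\]
Note that $\Lambda_{ii}=\Lambda_{jj}$ exactly when $\omega^{i-j}\in Z(G)$. We verify the hypothesis of Proposition \ref{PrFinite} for $N$.

\emph{Bounded domains.} Take $K$ with $0$ in its interior. By \eqref{blocks}, the commutator $C\Lambda-\Lambda C$ is exponentially small. By \eqref{blocks} and Proposition \ref{PrDet}, $C^{-1}=O(e^{\varepsilon|\rho|})$ for every $\varepsilon>0$. Hence $N-\Lambda=(C\Lambda-\Lambda C)C^{-1}$ is exponentially small, and the hypothesis holds for small $|z|$.

\emph{Unbounded domains.} Fix a unit vector $\xi\in\Gamma$. For all but finitely many $\sigma$ the numbers
\[
x_j=\re\omega^j\sigma\xi,\qquad0\leq j<n,
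\]
are distinct. Choose two such directions with different $n$-th powers. Below, $\sigma$ is either of them, and $\eta>0$ is a lower bound for $|x_i-x_j|$, $i\neq j$, valid for both. Put
\[
y_j=\max_{\theta\in Z(G)}\re\theta\omega^j\sigma\xi .
\]
Then $y_i=y_j$ exactly when $\omega^{i-j}\in Z(G)$, and otherwise $|y_i-y_j|\geq\eta$.

Let $\tau$ be large, and let $K$ be any body whose interior contains the segments $[0,\tau\theta\xi]$, $\theta\in Z(G)$. Let $a$ be the maximum of $|h(0,\cdot)|$ on the unit circle. It depends on neither $\tau$ nor $K$. By \eqref{max},
\[
\ind_\sigma C_{ij}\leq h(z,\omega^j\sigma)-\re\omega^i\sigma z,\qquad z\in K .
\]
Proposition \ref{PrInfinity} and convexity give $h(\tau\theta\xi,\omega^j\sigma)\leq a+\tau y_j$ for $\theta\in Z(G)$. Taking first $z=0$, and then $z=\tau\theta\xi$ with $\theta$ realizing $y_i$, we obtain
\[
\ind_\sigma C\leq a,\qquad\ind_\sigma C_{ij}\leq a-\eta\tau\quad\text{if }y_i>y_j .
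\]

Write $C=C_0+C_1$, where $C_1$ contains the entries with $y_i>y_j$. For $\eta\tau>na$, the difference $\det C-\det C_0$ has negative indicator at $\sigma$. By Proposition \ref{PrDet}, both $C^{-1}$ and $C_0^{-1}$ then have indicator at most $(n-1)a$. The matrix $C_0$ is block triangular, and $\Lambda$ is scalar on each block. So $C_0\Lambda C_0^{-1}-\Lambda$ can have nonzero entries only where $y_i<y_j$. Moreover,
\[
N-C_0\Lambda C_0^{-1}=C_1\Lambda C^{-1}-C_0\Lambda C_0^{-1}C_1C^{-1}.
\]
With $b=2na$ we conclude that
\begin{equation}
\ind_\sigma(N-\Lambda)\leq b,\qquad\ind_\sigma(N-\Lambda)_{ij}\leq b-\eta\tau\quad\text{if }y_i\geq y_j. \label{Nbound}
\end{equation}

Suppose first that $d=1$, so that $y_j=x_j$. At $z=t\xi$, the indicator of the entry $(i,j)$ of $e^{\rho\Omega z}(N-\Lambda)e^{-\rho\Omega z}$ is at most $b-\eta t$ if $x_i<x_j$, and at most $b-\eta\tau+2t$ otherwise. Choose first $t>0$ and then $\tau>t$ so that both bounds are negative. The indicators stay negative for $z$ near $t\xi$, and Proposition \ref{PrFinite} applies.

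In the remaining case $G$ is a strip, $n$ is even and $d=2$. Let $h^M$ be the function $h$ for the operator $M$, which intertwines $L$ with itself. For fixed $j$ put $\psi(t)=h^M(t\xi,\omega^j\sigma)$, $t\in\mathbb{R}$. This convex function depends on neither $\tau$ nor $K$. Take $K$ so large that its interior also contains the sets $S_{t\xi}$ of $M$ for $|t|\leq\tau$. By Proposition \ref{PrMax},
\begin{equation}
\psi(t)=\max_i\bigl(\ind_\sigma N_{ij}+tx_i\bigr),\qquad|t|\leq\tau. \label{psi}
\end{equation}
Proposition \ref{PrInfinity}, applied to $M$ and $\pm\xi$, shows that near each end of $\mathbb{R}$ the function $\psi$ is affine with slope $x_j$ or $-x_j=x_{j+n/2}$. The $x_i$ are distinct. So if the slope $-x_j$ occurred, then by \eqref{psi} the number $\ind_\sigma N_{j+n/2,\,j}$ would have one and the same finite value for all large $\tau$. This contradicts \eqref{Nbound}, as $y_{j+n/2}=y_j$.

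Both end slopes therefore equal $x_j$, and convexity gives $\psi(t)=\psi(0)+tx_j$. Putting $t=\pm\tau$ in \eqref{psi}, we get $\ind_\sigma N_{ij}\leq\psi(0)-\eta\tau$ for all $i\neq j$. Together with the bound \eqref{Nbound} on the diagonal, this yields $\ind_\sigma(N-\Lambda)<0$ for large $\tau$. Proposition \ref{PrFinite} now applies near $z=0$.
\end{proof}

\begin{corollary}\label{CorDL}
For a convex domain $G$ and $n\geq2$ the following statements are equivalent.
\begin{enumerate}
\item $G$ is invariant under a rotation through $2\pi/n$ about some point.
\item Any two operators in $\mathcal{D}_n(G)$ are equivalent.
\item $D^n+1$ is equivalent to $D^n$ on $H(G)$.
\end{enumerate}
\end{corollary}

\begin{proof}
In view of Theorem \ref{ThClassical}, we only have to deduce 1 from 3. By Theorem \ref{ThMain}, $D^n+1=(D^d+P)^{n/d}$, where $P\neq0$ has some order $k<d$. The operator $(D^d+P)^{n/d}-D^n$ has order exactly $n-d+k$. This order is zero, so $d=n$.
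\end{proof}

\subsection{Examples}

\begin{example}
Let $-1\notin G$ and $L=D^2-2/(z+1)^2$. The Darboux transformation $D-1/(z+1)$ intertwines $D^2$ with $L$ on every such domain. If $G=-G$, the operator found in \cite{KT},
\[
Tf(z)=f(z)+\int_{-z}^z\frac{t-1}{2(z+1)}f(t)\,dt,
\]
is a transmutation on $H(G)$. If $G$ is not centrally symmetric, for instance a triangle or a half-plane, then by Theorem \ref{ThMain} no transmutation of any form exists.
\end{example}

\begin{example}
The operators $D^2$, $D^2-1$ and $D^2-1+2\sech^2z$ are linked in \cite{KT} by kernels built from Bessel functions. They are equivalent on the unit disc. Cut an arbitrarily small circular segment off the disc. On the remaining domain they are pairwise inequivalent, by Corollary \ref{CorPrime}.
\end{example}

\begin{example}
Let $L=D^4+p_2D^2+p_1D+p_0$. On a square, $L$ is always equivalent to $D^4$. On a triangle it is equivalent to $D^4$ only if $p_0=p_1=p_2=0$. On a strip, a noncircular ellipse or a rectangle with unequal sides we have $d=2$. There $L$ is equivalent to $D^4$ exactly when $L=(D^2+p_2/2)^2$, that is, when
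\[
p_1=p_2',\qquad p_0=\tfrac14p_2^2+\tfrac12p_2'' .
\]
\end{example}

\section{Conclusions\label{SectConcl}}

The operators equivalent to $D^n$ have been determined on every convex domain, and the answer depends only on the rotational symmetries of the domain. On bounded convex domains all operators have been classified up to equivalence when $d(G)=1$ or $d(G)=n$, and hence always when $n$ is prime. In particular, the symmetry used in \eqref{Volterra} cannot be dispensed with: on a bounded convex domain without it, Schr\"odinger operators can be intertwined only by Darboux transformations of finite or infinite order.

We have not classified arbitrary pairs of operators when $1<d(G)<n$, or when $G$ is unbounded and $d(G)<n$. Nonconvex domains also remain open, since our arguments rely on the convex carriers of analytic functionals.

{\footnotesize
\begin{thebibliography}{99}
\itemsep=0pt

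\bibitem{Birkhoff} G. D. Birkhoff. On the asymptotic character of the solutions of certain linear differential equations containing a parameter. Trans. Amer. Math. Soc., 1908, vol. 9, 219--231.

\bibitem{BK} A. V. Bratishchev and Yu. F. Korobeinik. General form of linear operators which commute with the operation of differentiation. Math. Notes, 1972, vol. 12, no. 2, 547--551.

\bibitem{DL} J. Delsarte and J. L. Lions. Transmutations d'op\'erateurs diff\'erentiels dans le domaine complexe. Comment. Math. Helv., 1957, vol. 32, 113--128.

\bibitem{Fage} M. K. Fage and N. I. Nagnibida. The problem of equivalence of ordinary linear differential operators. Novosibirsk: Nauka, 1987 (in Russian).

\bibitem{Fishman} K. M. Fishman. On the equivalence of differential operators in the space of functions analytic in a circle. Uspekhi Mat. Nauk, 1964, vol. 19, no. 5, 143--147 (in Russian).

\bibitem{KT} V. V. Kravchenko and S. M. Torba. Transmutations for Darboux transformed operators with applications. J. Phys. A: Math. Theor., 2012, vol. 45, 075201; arXiv:1111.4449.

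\bibitem{Leibenzon} Z. Leibenzon. Algebraic-differential transformations of linear differential operators of arbitrary order and their spectral properties applicable to the inverse problem. I. Mat. Sb., 1972, vol. 87, no. 3, 396--416 (in Russian).

\bibitem{Levin} B. Ya. Levin. Distribution of zeros of entire functions. Providence: Amer. Math. Soc., 1964.

\bibitem{Malamud} M. M. Malamud. Necessary conditions for the existence of a transformation operator for higher-order equations. Funct. Anal. Appl., 1982, vol. 16, no. 3, 219--221.

\bibitem{Marchenko} V. A. Marchenko. Sturm--Liouville operators and applications. Basel: Birkh\"auser, 1986.

\bibitem{Matsaev} V. I. Matsaev. The existence of transformation operators for differential equations of higher order. Dokl. Akad. Nauk SSSR, 1960, vol. 130, no. 3, 499--502 (in Russian).

\bibitem{Nagnibida} N. I. Nagnibida. On the question of isomorphisms of an analytic space commuting with a power of a differential operator. Dokl. Akad. Nauk SSSR, 1966, vol. 167, no. 6, 1230--1233 (in Russian).

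\bibitem{Sitnik} S. M. Sitnik. Transmutations and applications: a survey. arXiv:1012.3741.

\bibitem{Viner} I. Ya. Viner. Transformation of differential operators in the space of holomorphic functions. Uspekhi Mat. Nauk, 1965, vol. 20, no. 1, 185--188 (in Russian).

\end{thebibliography}
}
\end{document}
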